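\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title{Cauchy transforms and equipotential surfaces of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  The capacitary potential of a convex body is known to have convex
  level sets. This paper answers the corresponding question for the
  potential of a convex body filled with homogeneous mass. In the
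  plane, every equipotential curve of the logarithmic potential that
  encloses the body is convex, and the Cauchy transform is univalent
  and starlike outside the body. The latter property was known for
  special shapes, such as regular polygons. Both facts hold for all
  compactly supported log-concave measures and follow from a theorem
  of Gauss--Lucas type. Convexity fails for every Riesz kernel in
  every dimension $d\geq2$, so that planar Brownian motion is the only
  isotropic stable process in these dimensions whose potentials have
  this property. Injectivity of the exterior Newtonian field fails in
  every dimension $d\geq3$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A classical theorem of potential theory says that a convex conductor
has convex equipotential surfaces, see Gabriel \cite{gab57}, Lewis
\cite{lew77} and the survey \cite{sal17}. The proofs rely on the fact
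that the potential is constant on the conductor. This is no longer the
case if a convex body $K\subset\R^d$ carries a \emph{homogeneous}
mass, so that its potential is the convolution of the indicator of $K$
with a kernel.

Such convolutions are usually studied by means of the inequalities of
Borell \cite{bor75} and Brascamp and Lieb \cite{bra:lie76}. They imply
that all level sets are convex if the kernel is the power $-\gamma$ of
a positive convex function with $\gamma\geq d$. The kernels of
potential theory lie outside this range. Indeed, the Green function of
the isotropic $\alpha$-stable process in $\R^d$ with $\alpha<d$ is a
multiple of the Riesz kernel $|x|^{-\gamma}$ with $\gamma=d-\alpha$,
and it is replaced by the logarithmic kernel if $\alpha=d=2$. Level
sets that cut through the body need not be convex, see
Example~\ref{ex:rectangle}. Thus, our first question is whether the
equipotential surfaces that \emph{enclose} a homogeneous convex body
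are convex.

In the plane, the field of the body is the complex conjugate of its
\emph{Cauchy transform}. Mapping properties of Cauchy transforms have
been investigated since the work of Lund, Strichartz and Vinson
\cite{lun:str:vin98} on self-similar measures, see also
\cite{don:lau:wu17}. For an ellipse the transform is elementary, and
Zhang and Dong \cite{zha:don21} proved that the Cauchy transform of a
regular polygon is univalent and starlike outside the polygon. Our
second question is whether this is true for every convex body. More
generally, one may ask whether the field of a convex body in $\R^d$
takes distinct values at distinct exterior points. We know of no source
that states either question as a conjecture, and of no earlier answer
for general convex bodies.

This paper shows that the answers to both questions are positive for
the logarithmic potential in the plane and negative for the Newtonian
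potential in all dimensions $d\geq3$. The notation is introduced in
Section~\ref{sec:measures}. The main tool is developed in
Section~\ref{sec:cauchy}, where it is proved that the Cauchy transform
$G$ of a log-concave measure with compact support $K$ satisfies
\begin{displaymath}
  -\frac{G'(z)}{G(z)}\in\conv\Big\{\frac{1}{z-v}:\; v\in K\Big\}\,,
  \quad z\notin K\,.
\end{displaymath}
In this respect $1/G$ behaves like the $n$th root of a polynomial of
degree $n$ with all zeros in $K$. For measures on a segment the proof
uses the monotonicity of the logarithmic derivative of the density, as
in Ibragimov's theorem on strong unimodality \cite{ibr56}. The general
case is reduced to segments by the bisection method of Payne and
Weinberger \cite{pay:wei60} and Lov\'asz and Simonovits
\cite{lov:sim93}.

Section~\ref{sec:plane} derives the two positive results. It also
provides two-sided bounds for the curvature of equipotential curves
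and examples that explain the role of the assumptions.

Section~\ref{sec:riesz} deals with Riesz and Newtonian potentials. For
each $d\geq2$ and each $\gamma\in(0,d)$ it presents a centrally
symmetric convex body of revolution with a non-convex enclosing
equipotential surface. Therefore, the planar result does not extend to
any other isotropic stable process in dimension at least two. The same
family of bodies shows that the exterior Newtonian field need not be
injective if $d\geq3$. The logarithmic kernel in dimensions $d\geq3$,
which does not correspond to a stable process, is not covered by our
results.

\section{Log-concave measures and potentials}
\label{sec:measures}

A \emph{convex body} is a compact convex set with non-empty interior.
The Euclidean norm and the scalar product are denoted by $|\cdot|$ and
$\langle\cdot,\cdot\rangle$, and $e_1,\dots,e_d$ is the canonical
basis in $\R^d$. The plane is identified with $\C$.

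A probability measure $\mu$ on $\R^d$ is \emph{log-concave} if
\begin{displaymath}
  \mu(tA+(1-t)B)\geq\mu(A)^t\mu(B)^{1-t}
\end{displaymath}
for all compact sets $A,B$ and all $t\in(0,1)$. By Borell's theorem
\cite{bor74,bor75}, this holds if and only if $\mu$ is a Dirac measure
or has a log-concave density with respect to the Lebesgue measure on
the affine hull of its support. In particular, the support is convex,
and the uniform distribution on a convex body is log-concave. The
family of log-concave measures is closed under weak limits, affine
maps, convolutions and conditioning on closed convex sets of positive
measure.

Let $\mu$ be a probability measure supported by a compact convex set
$K\subset\C$. Its \emph{logarithmic potential} and its \emph{Cauchy
  transform} are
\begin{displaymath}
  U(z)=\int\log|z-v|\,\mu(dv)\,,\qquad
  G_\mu(z)=\int\frac{\mu(dv)}{z-v}\,.
\end{displaymath}
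The function $U$ is upper semicontinuous on $\C$, is harmonic outside
$K$ and tends to infinity at infinity. Outside $K$ its gradient equals
$\overline{G_\mu}$.

If $z\notin K$, then a line strictly separates $z$ from $K$. Hence all
numbers $1/(z-v)$, $v\in K$, belong to an open half-plane $H_z$
bounded by a line through the origin. Consequently,
\begin{equation}
  \label{eq:half-plane}
  G_\nu(z)\in H_z\quad\text{for each probability measure $\nu$ on $K$}\,.
\end{equation}
Thus, $G_\mu$ has no zeros outside $K$, and
\begin{displaymath}
  L_\mu(z)=-\frac{G_\mu'(z)}{G_\mu(z)}
  =\frac{1}{G_\mu(z)}\int\frac{\mu(dv)}{(z-v)^2}
\end{displaymath}
is holomorphic in $\C\setminus K$. We omit the subscript $\mu$ if no
confusion can arise.

The \emph{Riesz potential} of a convex body $K\subset\R^d$ with
exponent $\gamma\in(0,d)$ is the continuous function
\begin{displaymath}
  U_K(x)=\int_K|x-y|^{-\gamma}dy\,,\quad x\in\R^d\,.
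\end{displaymath}
If $\alpha=d-\gamma\leq2$, then $U_K(x)$ is proportional to the
expected time spent in $K$ by the isotropic $\alpha$-stable process
started at $x$. For $d\geq3$ and $\gamma=d-2$ one obtains the
\emph{Newtonian potential}.

A level $c$ is called \emph{enclosing} if $c>\max_K U$ in the
logarithmic case, and if $0<c<\min_K U_K$ in the Riesz case. The
corresponding \emph{level set}, $\{U\leq c\}$ or $\{U_K\geq c\}$, is
then compact and contains $K$ in its interior.

\section{Cauchy transforms of log-concave measures}
\label{sec:cauchy}

\subsection{Measures on a segment}

In the terminology of \cite{ker98}, the following result says that a
log-concave measure on a segment is the Markov transform of a
probability measure on this segment.

\begin{lemma}
  \label{lem:segment}
  Let $\nu$ be a log-concave measure supported by a segment
  $S\subset\C$, possibly reduced to a point. Then there is a
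  probability measure $\sigma$ on $S$ such that
  \begin{equation}
    \label{eq:markov}
    L_\nu(z)=\int_S\frac{\sigma(dv)}{z-v}\,,\quad z\notin S\,.
  \end{equation}
\end{lemma}
\begin{proof}
  If $S$ is a point, take $\sigma=\nu$. Otherwise, a complex affine
  change of variable reduces the statement to $S=[0,1]$.

  Fix $z=x+iy$ with $y>0$. Let $p$ be the density of the convolution
  of $\nu$ with a centred non-degenerate Gaussian law on $\R$, and let
  $G$ be its Cauchy transform. The function $p$ is smooth, positive
  and log-concave, and both $p$ and $p'$ decay faster than any power.
  Integration by parts yields
  \begin{displaymath}
    -G'(z)=\int_\R\frac{p(s)}{(z-s)^2}ds=-\int_\R\frac{p'(s)}{z-s}ds\,.
  \end{displaymath}
  Note that
  \begin{displaymath}
    \Im\frac{1}{(z-s)(\bar z-t)}=\frac{y(t-s)}{|z-s|^2|z-t|^2}\,,
    \quad s,t\in\R\,.
  \end{displaymath}
  Therefore, after symmetrising in $s$ and $t$,
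  \begin{align*}
    \Im\big(-G'(z)\overline{G(z)}\big)
    &=y\int_{\R^2}\frac{(s-t)p'(s)p(t)}{|z-s|^2|z-t|^2}\,dsdt\\
    &=\frac y2\int_{\R^2}(s-t)\Big(\frac{p'(s)}{p(s)}-\frac{p'(t)}{p(t)}\Big)
    \frac{p(s)p(t)}{|z-s|^2|z-t|^2}\,dsdt\,.
  \end{align*}
  The right-hand side is non-positive, since $p'/p$ is non-increasing.
  Letting the variance of the Gaussian law tend to zero shows that
  $\Im L_\nu\leq0$ in the upper half-plane.

  Furthermore, $zL_\nu(z)\to1$ as $z\to\infty$. By Nevanlinna's
  representation theorem, a holomorphic function in the upper
  half-plane with these two properties is the Cauchy transform of a
  probability measure $\sigma$ on $\R$. Since $L_\nu$ is holomorphic
  and real on $\R\setminus[0,1]$, the Stieltjes inversion formula
  shows that $\sigma$ is supported by $[0,1]$. Now (\ref{eq:markov})
  extends to $\C\setminus[0,1]$ by analytic continuation.
\end{proof}

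\subsection{Reduction to segments}

The next result is a planar variant of the localisation lemma from
\cite{lov:sim93}. We include a short proof by an extremal argument in
the spirit of Fradelizi and Gu\'edon \cite{fra:gue04}.

\begin{lemma}
  \label{lem:localisation}
  Let $\mu$ be a log-concave measure with compact support
  $K\subset\C$, and let $f,g$ be continuous real functions on $K$ with
  $\int fd\mu=0$ and $\int gd\mu\leq0$. Then there is a log-concave
  measure $\nu$, supported by a segment or a point in $K$, such that
  $\int fd\nu=0$ and $\int gd\nu\leq0$.
\end{lemma}
\begin{proof}
  The family $\mathcal{M}$ of all log-concave measures $\nu$ on $K$
  with $\int fd\nu=0$ and $\int gd\nu\leq0$ is non-empty and weakly
  compact. Choose a sequence in $\mathcal{M}$ that minimises the area
  of the support. By passing to a subsequence, assume that the
  measures converge weakly to $\nu\in\mathcal{M}$ and that their
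  supports converge in the Hausdorff metric to a convex set. This set
  contains the support of $\nu$, and the area is continuous on compact
  convex sets. Hence the support of $\nu$ has the smallest area in
  $\mathcal{M}$.

  Assume that this area is positive, so that $\nu$ is absolutely
  continuous. Fix an interior point $a$ of the support and put
  \begin{displaymath}
    P_\theta=\{v:\;\langle v-a,e^{i\theta}\rangle\geq0\}\,,\qquad
    \psi(\theta)=\int_{P_\theta}fd\nu\,.
  \end{displaymath}
  The function $\psi$ is continuous and
  $\psi(\theta+\pi)=-\psi(\theta)$, whence
  $\psi(\theta)=\psi(\theta+\pi)=0$ for some $\theta$. Both half-planes
  $P_\theta$ and $P_{\theta+\pi}$ have positive measure, and the
  integral of $g$ over one of them is non-positive. Conditioning $\nu$
  on this half-plane gives an element of $\mathcal{M}$ whose support
  has smaller area, a contradiction. Thus, the support of $\nu$ is a
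  convex set of zero area.
\end{proof}

\subsection{A theorem of Gauss--Lucas type}

\begin{theorem}
  \label{thr:gauss-lucas}
  If $\mu$ is a log-concave measure with compact support
  $K\subset\C$, then
  \begin{equation}
    \label{eq:gauss-lucas}
    L_\mu(z)\in\conv\Big\{\frac{1}{z-v}:\; v\in K\Big\}\,,
    \quad z\notin K\,.
  \end{equation}
\end{theorem}
\begin{proof}
  Assume that (\ref{eq:gauss-lucas}) fails at some $z\notin K$. By the
  separation theorem, there are $b\in\C$ and $m\in\R$ such that
  \begin{equation}
    \label{eq:separation}
    \Re(bL_\mu(z))\leq m<\Re\frac{b}{z-v}\,,\quad v\in K\,.
  \end{equation}
  Write $A=G_\mu(z)$ and define
  \begin{displaymath}
    f(v)=\Im\frac{1}{A(z-v)}\,,\qquad
    g(v)=\Re\Big(\frac{b}{A(z-v)^2}-\frac{m}{A(z-v)}\Big)\,.
  \end{displaymath}
  Then $\int fd\mu=0$ and $\int gd\mu=\Re(bL_\mu(z))-m\leq0$. Let
  $\nu$ be the measure provided by Lemma~\ref{lem:localisation}.

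  The equality $\int fd\nu=0$ means that $t=G_\nu(z)/A$ is real. By
  (\ref{eq:half-plane}), both $G_\nu(z)$ and $A$ belong to $H_z$, so
  that $t>0$. Hence
  \begin{displaymath}
    0\geq\int gd\nu=t\big(\Re(bL_\nu(z))-m\big)\,.
  \end{displaymath}
  However, Lemma~\ref{lem:segment} and the second inequality in
  (\ref{eq:separation}) imply that $\Re(bL_\nu(z))>m$. This
  contradiction completes the proof.
\end{proof}

The right-hand side of (\ref{eq:gauss-lucas}) lies in $H_z$ and so
does not contain the origin. Since the operator norm of the Hessian
$D^2U$ equals $|G'|$, we arrive at the following estimate.

\begin{cor}
  \label{cor:hessian}
  In the setting of Theorem~\ref{thr:gauss-lucas},
  \begin{displaymath}
    0<\|D^2U(z)\|\leq\frac{|\nabla U(z)|}{\dist(z,K)}\,,\quad z\notin K\,.
  \end{displaymath}
\end{cor}

The upper bound becomes an equality for a Dirac measure.

\section{Logarithmic potentials in the plane}
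\label{sec:plane}

In this section $\mu$ is a log-concave measure with compact support
$K\subset\C$, e.g.\ the uniform distribution on a convex body. For a
unit vector $n\in\C$ we have
\begin{displaymath}
  \Re\frac{n}{z-v}=\frac{\langle z-v,n\rangle}{|z-v|^2}\,,
\end{displaymath}
so that Theorem~\ref{thr:gauss-lucas} yields
\begin{equation}
  \label{eq:two-sided}
  \min_{v\in K}\frac{\langle z-v,n\rangle}{|z-v|^2}
  \leq\Re(nL(z))\leq
  \max_{v\in K}\frac{\langle z-v,n\rangle}{|z-v|^2}\,,\quad z\notin K\,.
\end{equation}

\subsection{Univalence of the Cauchy transform}

\begin{theorem}
  \label{thr:starlike}
  The Cauchy transform $G$, extended by $G(\infty)=0$, maps
  $(\C\cup\{\infty\})\setminus K$ conformally onto a domain that is
  star-shaped with respect to the origin. In particular, $\nabla U$ is
  injective outside $K$.
\end{theorem}
\begin{proof}
  For $\eps>0$, let $\Gamma_\eps$ be the set of points at distance
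  $\eps$ from $K$. It is a closed convex curve of class $C^1$.
  Parametrise it counterclockwise by the arc length $s$ and denote its
  outer unit normal by $n$, so that the unit tangent is $in$. Since
  $\langle z-v,n\rangle\geq\eps$ for $z\in\Gamma_\eps$ and $v\in K$,
  the lower bound in (\ref{eq:two-sided}) gives
  \begin{displaymath}
    \frac{d}{ds}\arg G(z)=\Im\Big(in\frac{G'(z)}{G(z)}\Big)
    =-\Re(nL(z))<0\,.
  \end{displaymath}
  The function $G$ has no zeros in $\C\setminus K$ and has a simple
  zero at infinity. Hence its argument decreases by exactly $2\pi$
  along $\Gamma_\eps$. Thus, $G$ maps $\Gamma_\eps$ bijectively onto a
  closed curve that meets each ray from the origin exactly once. By
  the argument principle, $G$ maps the exterior of $\Gamma_\eps$,
  including infinity, conformally onto the star-shaped domain bounded
  by this curve. It remains to let $\eps\downarrow0$.
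\end{proof}

\subsection{Equipotential curves}

For $z\notin K$, let $n(z)=\overline{G(z)}/|G(z)|$ be the direction of
$\nabla U(z)$. The second derivative of $U$ in the tangent direction
$in(z)$ equals $-\Re(G'(z)n(z)^2)$. Therefore, the equipotential curve
through $z$ has the \emph{curvature}
\begin{equation}
  \label{eq:curvature}
  \varkappa(z)=\Re(n(z)L(z))=-|G(z)|\Re\frac{G'(z)}{G(z)^2}\,.
\end{equation}
The sign is such that $\{U\leq U(z)\}$ is locally convex at $z$ if
$\varkappa(z)>0$.

\begin{theorem}
  \label{thr:convex}
  For each $z\notin K$,
  \begin{equation}
    \label{eq:curvature-bounds}
    \min_{v\in K}\frac{\langle z-v,n(z)\rangle}{|z-v|^2}
    \leq\varkappa(z)\leq
    \max_{v\in K}\frac{\langle z-v,n(z)\rangle}{|z-v|^2}\,.
  \end{equation}
  For each enclosing level $c$, the set $\{U\leq c\}$ is a convex body
  whose boundary is an analytic curve of positive curvature.
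\end{theorem}
\begin{proof}
  The bounds follow from (\ref{eq:two-sided}) and
  (\ref{eq:curvature}). Put $c_0=\max_KU$. For $c>c_0$, the set
  $\{U=c\}$ is compact and disjoint from $K$, and $\nabla U$ does not
  vanish on it. Hence it is an analytic curve that bounds the open set
  $D_c=\{U<c\}$.

  The set $D_c$ is connected. Indeed, $K$ is connected and lies in
  $D_c$. On a component of $D_c$ that misses $K$, the function $U$
  would be harmonic with the constant boundary value $c$, which is
  impossible.

  Let $T$ be the set of all $c>c_0$ such that
  \begin{equation}
    \label{eq:tangent}
    \langle z-v,n(z)\rangle>0\quad\text{whenever $U(z)=c$ and $v\in K$}\,.
  \end{equation}
  If $c\in T$, then the boundary of $D_c$ has positive curvature by
  (\ref{eq:curvature-bounds}). The closure $\{U\leq c\}$ of $D_c$ is
  connected and locally convex, and so is convex by the
  Tietze--Nakajima theorem. It remains to show that $T=(c_0,\infty)$.

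  The set $T$ contains all sufficiently large numbers, since
  $n(z)-z/|z|\to0$ as $z\to\infty$. Moreover, $T$ is open. To see
  this, let $c_k\to c>c_0$, and let (\ref{eq:tangent}) fail for
  $c_k$ at points $z_k$ and $v_k$. Along a subsequence, $z_k\to z$ and
  $v_k\to v$. The upper semicontinuity gives $U(z)\geq c$, so that
  $z\notin K$. Then $U$ and $n$ are continuous at $z$, and
  (\ref{eq:tangent}) fails for $c$.

  Let $c_1$ be the infimum of all $c>c_0$ with $(c,\infty)\subset T$,
  and assume that $c_1>c_0$. The set $\{U\leq c_1\}$ is convex, being
  the intersection of the convex sets $\{U\leq c\}$ over $c>c_1$. It
  contains $K$ in its interior and has the outer normal $n(z)$ at each
  point $z$ with $U(z)=c_1$. Thus, (\ref{eq:tangent}) holds for $c_1$.
  Since $T$ is open, this contradicts the definition of $c_1$.
\end{proof}

\begin{example}[Two point masses]
  Log-concavity cannot be replaced by the convexity of a set that
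  carries the measure. For equal masses at $\pm1$ we have
  $G(z)=z/(z^2-1)$, and $G'$ vanishes at the points $\pm i$ outside
  $[-1,1]$. The equipotential curves are Cassini ovals. For small
  $c>0$ the curve $\{U=c\}$ encloses $[-1,1]$ and is not convex.
\end{example}

\begin{example}[Thin rectangles]
  \label{ex:rectangle}
  The level in Theorem~\ref{thr:convex} cannot be arbitrary. The
  uniform distribution on $[0,1]$ has the Cauchy transform
  $G(z)=\log(z/(z-1))$. If $s\in(0,1)$ and $y\downarrow0$, then
  \begin{displaymath}
    G(s+iy)\to\log\frac{s}{1-s}-i\pi\,,\qquad
    G'(s+iy)\to\frac{1}{s(1-s)}\,.
  \end{displaymath}
  For $s=0.01$ the limit of $G^2$ has a positive real part. By
  (\ref{eq:curvature}), $\varkappa(s+iy)<0$ for some $y>0$. The same
  inequality holds for the uniform distribution on the rectangle
  $[0,1]\times[-\eps,\eps]$ with a sufficiently small $\eps<y$. Thus,
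  an equipotential curve of a convex body may have negative curvature
  even at a point outside the body.
\end{example}

\section{Riesz and Newtonian potentials}
\label{sec:riesz}

\subsection{Thin bodies of revolution}

Fix $d\geq2$ and $\gamma\in(0,d)$. For $\delta\geq0$ define
\begin{displaymath}
  w_\delta(t)=(\delta+\min(t,2-t))^{d-1}\,,\quad t\in[0,2]\,,
\end{displaymath}
and let $w_\delta$ vanish elsewhere. The segment $I=[0,2e_1]$ with the
linear density $w_\delta$ has the potential
\begin{displaymath}
  W_\delta(x)=\int_0^2w_\delta(t)|x-te_1|^{-\gamma}dt\in(0,\infty]\,.
\end{displaymath}
For a fixed $\delta$, consider the centrally symmetric convex bodies of
revolution
\begin{displaymath}
  K_\eps=\{(t,y)\in[0,2]\times\R^{d-1}:\;
  |y|\leq\eps(\delta+\min(t,2-t))\}\,,\quad\eps>0\,.
\end{displaymath}
Denote by $V_\eps$ the Riesz potential of $K_\eps$ divided by the
volume of the $(d-1)$-dimensional ball of radius $\eps$.

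\begin{lemma}
  \label{lem:thin}
  As $\eps\downarrow0$, the function $V_\eps$ and its derivatives
  converge to $W_\delta$ and its derivatives at each point outside
  $I$. If $x_\eps\to x\in\R^d$, then
  $\liminf V_\eps(x_\eps)\geq W_\delta(x)$. In particular,
  \begin{displaymath}
    \liminf_{\eps\downarrow0}\;\min_{K_\eps}V_\eps\geq\inf_IW_\delta\,.
  \end{displaymath}
\end{lemma}
\begin{proof}
  The normalised Lebesgue measures on $K_\eps$ converge weakly to the
  measure on $I$ with density $w_\delta$, and their supports converge
  to $I$. This proves the first statement. For the second one, replace
  the kernel by the bounded uniformly continuous function
  $\min(|x|^{-\gamma},M)$, pass to the limit and let $M\to\infty$. The
  last inequality follows by applying the second statement to a
  convergent sequence of minimum points.
\end{proof}

If $\gamma\geq1$, the behaviour of $W_\delta$ near $I$ is determined by
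the kernel $k_r(t)=(t^2+r^2)^{-\gamma/2}$. Put
\begin{displaymath}
  b=\gamma\int_\R(1+s^2)^{-\gamma/2-1}ds\,.
\end{displaymath}
Then $\int\partial_rk_r(t)dt=-br^{-\gamma}$ and
$\int\partial_r^2k_r(t)dt=\gamma br^{-\gamma-1}$. If $\gamma>1$, then
also $\int k_r(t)dt=br^{1-\gamma}/(\gamma-1)$. Let $\varphi$ be a
bounded compactly supported function, which is continuous and non-zero
at $t$. As $r\downarrow0$, we have
\begin{equation}
  \label{eq:asymptotic}
  (\varphi*k_r)(t)\sim
  \begin{cases}
    \dfrac{b}{\gamma-1}\varphi(t)r^{1-\gamma}\,, & \gamma>1\,,\\[2mm]
    2\varphi(t)\log(1/r)\,, & \gamma=1\,,
  \end{cases}
\end{equation}
and
\begin{equation}
  \label{eq:asymptotic-r}
  (\varphi*\partial_rk_r)(t)\sim-b\varphi(t)r^{-\gamma}\,,\qquad
  (\varphi*\partial_r^2k_r)(t)\sim\gamma b\varphi(t)r^{-\gamma-1}\,.
\end{equation}
All these relations, except the one with the logarithm, follow from the
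substitution of $rs$ for the integration variable and dominated
convergence. For the remaining one, note that the integral of $k_r$
over $[-a,a]$ equals $2\log(1/r)+O(1)$ for each $a>0$, while $k_r$ is
bounded by $1/a$ outside this interval.

\subsection{Non-convex equipotential surfaces}

\begin{theorem}
  \label{thr:riesz}
  For each $d\geq2$ and each $\gamma\in(0,d)$ there are a centrally
  symmetric convex body of revolution $K\subset\R^d$ and an enclosing
  level $c$ such that the set $\{U_K\geq c\}$ is not convex.
\end{theorem}
\begin{proof}
  It suffices to find $\delta>0$, two points $p,q$ and a point
  $m\in[p,q]\setminus I$ such that
  \begin{equation}
    \label{eq:three-points}
    W_\delta(m)<\min\Big(W_\delta(p),W_\delta(q),\inf_IW_\delta\Big)\,.
  \end{equation}
  Indeed, choose $c$ strictly between the two sides of
  (\ref{eq:three-points}). By Lemma~\ref{lem:thin}, for small $\eps$
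  the level $c$ is enclosing for $V_\eps$, and the set
  $\{V_\eps\geq c\}$ contains $p$ and $q$, but not $m$.

  \medskip

  \emph{Case $0<\gamma<1$.} Let $u=\eta e_1+e_2$ with $\eta\in[0,1]$,
  and put
  \begin{displaymath}
    J(\eta)=\int_0^\infty\big(|u-te_1|^{-\gamma}-t^{-\gamma}\big)dt\,.
  \end{displaymath}
  Uniformly in $\eta$, the integrand is $O(t^{-\gamma})$ at zero and
  $O(t^{-\gamma-1})$ at infinity, so that $J$ is finite and continuous.
  Since $J(0)<0$, we can fix $\eta>0$ with $J(\eta)<0$. By a change of
  variable and dominated convergence,
  \begin{equation}
    \label{eq:tip}
    \begin{split}
    \frac{W_\delta(\tau u)-W_\delta(0)}{\tau^{1-\gamma}}
    &=\int_0^{\infty}w_\delta(\tau t)
    \big(|u-te_1|^{-\gamma}-t^{-\gamma}\big)dt\\
    &\to\delta^{d-1}J(\eta)\quad\text{as }\tau\downarrow0\,.
    \end{split}
  \end{equation}

  Now consider $\delta=0$. Since $|\tau u-te_1|\geq t/\sqrt2$ for all
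  $\tau$, the derivative of $|\tau u-te_1|^{-\gamma}$ with respect to
  $\tau$ is bounded by a multiple of $t^{-\gamma-1}$. Furthermore,
  $w_0(t)\leq t$. Hence dominated convergence gives
  \begin{displaymath}
    \lim_{\tau\downarrow0}\frac{W_0(\tau u)-W_0(0)}{\tau}
    =\gamma\eta\int_0^2w_0(t)t^{-\gamma-1}dt>0\,.
  \end{displaymath}
  Thus, $W_0(q)>W_0(0)$ for some $q=\tau_0u$ with $\tau_0>0$. By
  continuity in $\delta$, we can fix $\delta>0$ such that
  $W_\delta(q)>W_\delta(0)$. By (\ref{eq:tip}), there is a point
  $m=\tau u$ with $0<\tau<\tau_0$ and $W_\delta(m)<W_\delta(0)$.

  The function $t\mapsto W_\delta(te_1)$ is the convolution of
  $w_\delta$ and $|t|^{-\gamma}$. These two functions are mixtures of
  indicators of intervals centred at $1$ and at $0$, respectively.
  Hence their convolution is a non-increasing function of $|t-1|$, and
  $\inf_IW_\delta=W_\delta(0)$. This proves (\ref{eq:three-points})
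  with $p=0$.

  \medskip

  In the two remaining cases take $\delta=1$ and write $w=w_1$ and
  $W=W_1$. Then $W$ is infinite on $I$, and
  $W(te_1+re_2)=(w*k_r)(t)$. Let
  \begin{displaymath}
    p=t_1e_1+r_1e_2\,,\qquad q=t_2e_1+r_2e_2\,,\qquad m=(p+q)/2\,,
  \end{displaymath}
  where $t_1=1/4$ and $t_2=3/4$, while the positive numbers $r_1,r_2$
  depend on a small parameter $\lambda>0$.

  \medskip

  \emph{Case $1<\gamma<d$.} The function
  \begin{displaymath}
    \rho(t)=w(t)^{1/(\gamma-1)}=(1+t)^{(d-1)/(\gamma-1)}
  \end{displaymath}
  is strictly convex on $[0,1]$. Take $r_j=\lambda\rho(t_j)$. By
  (\ref{eq:asymptotic}), both $\lambda^{\gamma-1}W(p)$ and
  $\lambda^{\gamma-1}W(q)$ converge to $b/(\gamma-1)$ as
  $\lambda\downarrow0$, whereas
  \begin{displaymath}
    \lambda^{\gamma-1}W(m)\to\frac{b}{\gamma-1}
    \Big(\frac{2\rho(1/2)}{\rho(t_1)+\rho(t_2)}\Big)^{\gamma-1}
    <\frac{b}{\gamma-1}\,.
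  \end{displaymath}
  Hence (\ref{eq:three-points}) holds for small $\lambda$.

  \medskip

  \emph{Case $\gamma=1$.} Take $r_j=\lambda^{1/w(t_j)}$. By
  (\ref{eq:asymptotic}), both $W(p)$ and $W(q)$ are equivalent to
  $2\log(1/\lambda)$. Since $r_1<r_2$, the distance from $m$ to the
  axis lies between $r_2/2$ and $r_2$. Therefore
  \begin{displaymath}
    \frac{W(m)}{2\log(1/\lambda)}\to\frac{w(1/2)}{w(3/4)}<1\,,
  \end{displaymath}
  and again (\ref{eq:three-points}) holds for small $\lambda$.
\end{proof}

The Green function of each isotropic $\alpha$-stable process in $\R^d$,
$d\geq2$, is a multiple of a Riesz kernel, unless $\alpha=d=2$. Thus,
Theorems~\ref{thr:convex} and~\ref{thr:riesz} yield the following
characterisation, where the logarithmic kernel is used if $\alpha=d=2$.

\begin{cor}
  \label{cor:stable}
  Let $d\geq2$ and $\alpha\in(0,2]$. The potentials of all homogeneous
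  convex bodies in $\R^d$ with respect to the isotropic $\alpha$-stable
  process have convex level sets at all enclosing levels if and only if
  $\alpha=d=2$.
\end{cor}

\subsection{The exterior field}

The following result shows that the injectivity statement of
Theorem~\ref{thr:starlike} is also confined to the plane.

\begin{theorem}
  \label{thr:field}
  For each $d\geq3$ there is a centrally symmetric convex body of
  revolution $K\subset\R^d$ such that the gradient of its Newtonian
  potential is not injective on $\R^d\setminus K$.
\end{theorem}
\begin{proof}
  Let $\gamma=d-2$ and $\delta=1$. Regard $W=W_1$ as a function of the
  axial coordinate $t$ and the distance $r>0$ to the axis. Its Hessian
  in $\R^d$ has the determinant
  \begin{displaymath}
    \det D^2W=\Delta\cdot(W_r/r)^{d-2}\,,\qquad
    \Delta=W_{tt}W_{rr}-W_{tr}^2\,,
  \end{displaymath}
  and $W_r<0$. At infinity $W$ and its derivatives behave like those of
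  a positive multiple of $|x|^{-\gamma}$. The latter function has a
  positive second derivative in the radial direction and a negative one
  in tangential directions. Hence $\Delta<0$ at distant points.

  Fix $t=1/2$ and let $\chi$ be a smooth function supported by $(0,1)$
  and equal to one near $t$. Then $W$ differs from $(\chi w)*k_r$ by a
  function that is smooth near the point $te_1$. The derivatives with
  respect to $t$ can be transferred to $\chi w$, and $w$, $w'$, $w''$
  are positive at $t$. If $d\geq4$, then (\ref{eq:asymptotic}) and
  (\ref{eq:asymptotic-r}) imply that, as $r\downarrow0$,
  \begin{align*}
    r^{2\gamma}\Delta&\to b^2\Big(\frac{\gamma}{\gamma-1}w(t)w''(t)-w'(t)^2\Big)\\
    &=b^2(d-1)(1+t)^{2d-4}\Big(\frac{(d-2)^2}{d-3}-(d-1)\Big)>0\,.
  \end{align*}
  If $d=3$, the same relations show that $W_{tt}W_{rr}$ is positive of
  the order $r^{-2}\log(1/r)$, while $W_{tr}^2=O(r^{-2})$. In both cases
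  $\Delta>0$ for small $r$.

  Thus, $\det D^2W$ has opposite signs at two points off the axis. By
  Lemma~\ref{lem:thin}, for small $\eps$ these points lie outside
  $K_\eps$, and $\det D^2V_\eps$ has opposite signs at them. An
  injective continuous map from a connected open subset of $\R^d$ to
  $\R^d$ has the same local degree at all points. Since
  $\R^d\setminus K_\eps$ is connected, $\nabla V_\eps$ is not injective
  on this set.
\end{proof}

\end{document}
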